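\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bX}{\bm X}
\newcommand{\bZ}{\bm Z}
\newcommand{\btheta}{\bm\theta}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title{Sharp Minimax Risk and Adaptation for Sparse Confidence Sets\\ in Normal Mean Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sparse confidence sets for a $d$-dimensional normal mean with at most $s$ nonzero entries, each at least $a$ noise units. Ning and Cheng determined the minimax risk of such sets to within a factor of two. Their result is restricted to procedures that treat each coordinate separately, and to two ranges of $a$ with a gap between them. We find the exact constant, close the gap and remove the restriction. Let $t_k=\sqrt{2\log k}$. Throughout the range above the existence threshold, the minimax risk is asymptotic to $\max\{t_s,\,t_d\Phi(t_d-a)\}$ for coordinatewise procedures, and to $1-\alpha$ times this quantity for arbitrary procedures of coverage $1-\alpha$. We also locate the existence threshold for arbitrary procedures, which differs from the coordinatewise one. The sharp risk can be attained without knowing $s$. When $s$ and $a$ are both unknown it cannot always be attained, even up to a constant. In that case we find the order of the best possible risk and a single procedure that achieves it. Sharp constants are also obtained for two-sided intervals.
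\end{abstract}

\section{Introduction}

Suppose that we observe
$$
\bX=\btheta+\bZ,\qquad \bZ\sim N(0,\mathbf I_d),
$$
with $\btheta\in\RR^d$ unknown. A known noise level $\sigma$ is reduced to this case by scaling: $a$ below is then the signal-to-noise ratio (SNR), and all risks are multiplied by $\sigma$. We first consider the one-sided parameter space
$$
\Theta^+(s,a)=\{\btheta\in\RR^d:\ \|\btheta\|_0\le s,\ \theta_j\ge a\text{ whenever }\theta_j\ne0\},\qquad a>0 .
$$
Bonferroni intervals cover $\btheta$ but make no use of its sparsity. To exploit it, \citet{NC} introduced \emph{sparse confidence sets}. These are products $M=C_1\times\dots\times C_d$ built from a random set $S\subseteq[d]=\{1,\dots,d\}$. For $j\in S$, $C_j$ is an interval $[L_j,U_j]$. For $j\notin S$, $C_j=\{0\}$ and $L_j=U_j=0$. Given $\alpha,\delta\in(0,1)$, we call $M$ \emph{valid} on $\Theta$ if
\begin{equation}\label{valid}
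\sup_{\btheta\in\Theta}\PP_{\btheta}(\btheta\notin M)\le\alpha
\quad\text{and}\quad
\FPR(S):=\max_j\sup_{\btheta\in\Theta:\,\theta_j=0}\PP_{\btheta}(j\in S)\le1-\delta .
\end{equation}
The second condition bounds the false positive rate. We let $M$ be any measurable function of $\bX$ and of an independent uniform variable $\zeta$ on $[0,1]$. We call $M$ \emph{separable} if, for each $j$, both $C_j$ and the event $\{j\in S\}$ are determined by $X_j$. A \emph{one-sided} set has $L_j\ge0$ and $U_j=+\infty$ for $j\in S$, and its risk is
\begin{equation}\label{risk}
R(M,\Theta)=\max_j\sup_{\btheta\in\Theta}\EE_{\btheta}(\theta_j-L_j)_+ .
\end{equation}
Ning and Cheng omit the positive part and require $L_j\le X_j\vee0$ instead. Under that requirement $(L_j-\theta_j)_+\le(Z_j)_+$, so the two risks differ by at most $1/\sqrt{2\pi}$. All our one-sided procedures meet the requirement. Hence our asymptotic results hold for either definition.

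Write $t_k=\sqrt{2\log k}$ and $z_\delta=\Phi^{-1}(\delta)$. \citet{NC} showed that valid separable sets exist once $a$ exceeds about $t_s+z_\delta$. Their main optimality result places the separable minimax risk between $t_d/2$ and $t_d$ when $a\le\sqrt{2\log(d/A_d-1)}$ for some $A_d\to\infty$. It places the risk between $t_s/2$ and $t_s$ when $a$ exceeds a level of at least about $t_d+t_s$. For two-sided intervals their bounds differ by a factor of four. They also give an adaptive procedure for each of the two regimes. To our knowledge these are the best results available. They leave open the constant, the range between the regimes, the effect of separability, and adaptation across regimes.

Our main result, Theorem \ref{thm:main}, settles the first three questions. Define
\begin{equation}\label{psi}
\psi=\psi(s,a)=\max\big\{t_s,\ t_d\,\Phi(t_d-a)\big\}.
\end{equation}
Above the existence threshold, which Theorem \ref{thm:exist} locates for both classes, the minimax risk is asymptotic to
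$$
\psi\ \text{ over separable sets},\qquad\qquad (1-\alpha)\psi\ \text{ over all sets}.
$$
No relation between $s$ and $d$ is assumed beyond $s\le d$ and $s\to\infty$. If $s=d^\beta$, the risk falls from the Bonferroni value to the oracle value within a window of bounded width around $a=t_d$.

Section \ref{sec:adapt} treats the fourth question. Not knowing $s$ costs nothing to first order. If neither $s$ nor $a$ is known, the best possible risk is of order
$$
\psi+\min\Big\{t_d,\ \frac{\log s}{(a-t_d)_+}\Big\},
$$
and one procedure attains this order for all $(s,a)$. The second term can exceed $\psi$ by an unbounded factor, so full adaptation is impossible. Section \ref{sec:two} treats two-sided intervals, and Section \ref{sec:proof} contains the proofs.

Several related problems have sharp solutions. \citet{BNST} and \citet{BMNT} compare separable and arbitrary selectors under Hamming loss. \citet{ACR} show that the minimax sum of the false discovery and false negative rates is $\Phi(-b)+o(1)$ at SNR $\sqrt{2\log(d/s)}+b$. This resembles the transition in \eqref{psi}, but it concerns a different loss and occurs at a different place. Our lower bounds rest on one inequality, Lemma \ref{lem:key}. It combines a product prior, as used by \citet{BNST}, with the truncated likelihood ratio method of detection theory \citep{IS}. It also develops the idea of Ning and Cheng that simultaneous coverage leaves room for very few coordinatewise errors. Undetectable alternatives are known to limit the adaptivity of confidence sets in other settings \citep{Low,NvdG,CG}. Our adaptive procedure is a relative of the conditional intervals of \citet{WFB} and \citet{LSST}, the hybrid intervals of \citet{AKM}, and the locally simultaneous intervals of \citet{ZF}.

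We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $Z$ for a standard normal variable. The levels $\alpha$ and $\delta$ are fixed. Limits are taken along arbitrary sequences $(d,s,a)$ with $s\le d$ and $s\to\infty$. The notation $x\sim y$ means $x/y\to1$, and $x\asymp y$ means that $x/y$ stays bounded away from $0$ and $\infty$.

\section{Sparse Confidence Sets for the One-sided Parameter Space}\label{sec:one}

\subsection{Construction of the set $S$}

A sparse confidence set can cover $\btheta$ only if $\supp(\btheta)\subseteq S$. Let $F_{\all}$ be the infimum of $\FPR(S)$ over all $S$ such that $\PP_{\btheta}(\supp(\btheta)\not\subseteq S)\le\alpha$ on $\Theta^+(s,a)$. Let $F_{\sep}$ be the same infimum over separable $S$.

\begin{theorem}[Existence]\label{thm:exist}
Uniformly in $d\ge s$ and $a>0$, as $s\to\infty$,
$$
F_{\all}=(1-\alpha)\,\Phi(t_s-a)+o(1).
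$$
Moreover, for all $d\ge s\ge1$, we have $F_{\sep}=\Phi\big(\Phi^{-1}((1-\alpha)^{1/s})-a\big)$, and this infimum is attained.
\end{theorem}

Thus valid separable sets exist exactly when $\Phi(a-z_\delta)^s\ge1-\alpha$, which gives the threshold $t_s+z_\delta+o(1)$ of \citet{NC}. For arbitrary sets and $\delta>\alpha$, the threshold is
$$
t_s+\Phi^{-1}\Big(\frac{\delta-\alpha}{1-\alpha}\Big)+o(1),
$$
which is smaller by a constant. For $\delta\le\alpha$ there is no threshold, since one may take $S=[d]$ with probability $1-\alpha$ and $S=\emptyset$ otherwise. We work under the strict forms of these existence conditions:
\begin{align}
&\liminf\ \Phi(a-z_\delta)^s>1-\alpha &&\text{for separable sets},\label{Csep}\\
&\limsup\ (1-\alpha)\Phi(t_s-a)<1-\delta &&\text{for arbitrary sets}.\label{Call}
\end{align}
Both hold if $a\ge t_s+z_\delta$. Some strictness is needed. If $\Phi(a-z_\delta)^s=1-\alpha$ and $s<d$, a separable set spends all of $\alpha$ on selection. This forces $L_j=0$ almost surely, so the risk is infinite.

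\subsection{Construction of one-sided confidence sets}

For $z\le t_d$, define the separable one-sided set $\hat M_z$ by
\begin{equation}\label{Mhat}
S=\{j:X_j\ge z\},\qquad L_j=\min\big\{X_j,\ \max(a,\,X_j-t_s)\big\}\,\one\{X_j\ge t_d\}.
\end{equation}
The correction for $d$ coordinates is used only to decide whether $0$ can be excluded. Once it is excluded, we correct for $s$ coordinates and use the fact that $\theta_j\ge a$.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $2\le s\le d$, $a>0$ and $z\le t_d$. The set $\hat M_z$ has false positive rate $\Phi(-z)$, and
\begin{align*}
\sup_{\btheta\in\Theta^+(s,a)}\PP_{\btheta}(\btheta\notin\hat M_z)&\le1-\Phi(a-z)^s+1/t_s,\\
R(\hat M_z,\Theta^+(s,a))&\le\psi+2\sqrt{2\log(2\psi)}+2 .
\end{align*}
\end{theorem}

A non-separable set can also use up any part of $\alpha$ that is left over. Let $M$ have non-coverage probability at most $6\epsilon<\alpha$. Let $M^\circ$ be the one-sided set that selects $j$ when $X_j\ge\epsilon^{-1/2}$ and then puts $L_j=X_j$. Its loss $(\theta_j-L_j)_+$ is at most $\epsilon^{-1/2}+(-Z_j)_+$. Define $M^{[\epsilon]}=M^\circ$ if $\zeta\le\alpha-6\epsilon$, and $M^{[\epsilon]}=M$ otherwise. Then $M^{[\epsilon]}$ has non-coverage probability at most $\alpha$, and
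\begin{equation}\label{mix}
\begin{aligned}
\FPR(M^{[\epsilon]})&\le(1-\alpha+6\epsilon)\FPR(M)+\Phi(-\epsilon^{-1/2}),\\
R(M^{[\epsilon]},\Theta)&\le(1-\alpha+6\epsilon)R(M,\Theta)+\epsilon^{-1/2}+1 .
\end{aligned}
\end{equation}
We do not recommend this device in practice. Its interest is that, by the next theorem, it is the only first-order gain available from dropping separability.

\section{Optimality of Sparse Confidence Sets}\label{sec:opt}

Let $R^*_{\all}$ be the infimum of $R(M,\Theta^+(s,a))$ over all one-sided sets that are valid on $\Theta^+(s,a)$. Let $R^*_{\sep}$ be the infimum over the separable ones.

\begin{theorem}[Sharp minimax risk]\label{thm:main}
Let $s\le d$ and $s\to\infty$, and let $\psi$ be given by \eqref{psi}.
\begin{itemize}
\item[(1)] Under \eqref{Csep}, $R^*_{\sep}\sim\psi$. This is attained by $\hat M_{z_\delta}$.
\item[(2)] Under \eqref{Call}, $R^*_{\all}\sim(1-\alpha)\psi$. This is attained by $\hat M_z^{[\epsilon]}$ with $z=(a-t_s)\wedge t_d$ and $\epsilon=1/t_s$.
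\end{itemize}
The lower bounds hold for every sequence $a>0$ and use only the coverage condition in \eqref{valid}. They remain true if the coverage is $1-\alpha-o(1)$.
\end{theorem}

For example, let $s=\lfloor d^\beta\rfloor$ with $0<\beta<1$, and let $a=t_d+c$ with $c\in\RR$ fixed. Then
$$
R^*_{\sep}/\sqrt{2\log d}\ \longrightarrow\ \max\{\sqrt\beta,\ \Phi(-c)\}.
$$

\begin{remark}[The gap and the factor two]
In this example the oracle risk $t_s$ is reached at $a=t_d-\Phi^{-1}(\sqrt\beta)$, whereas the result of \citet{NC} requires $a$ to be about $(1+\sqrt\beta)t_d$. For general $s$, we have $\psi=t_s$ as soon as $a\ge t_d+\sqrt{\log\log d}$.

The theorem also explains their factor two. Their low-SNR regime extends up to $a=t_d-o(1)$. If $t_s\le t_d/2$, the separable minimax risk is asymptotic to their lower bound $t_d/2$ at that endpoint, and to their upper bound $t_d$ when $a-t_d\to-\infty$. So no single constant is correct on that regime. In their high-SNR regime the upper bound $t_s$ is the correct value.
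\end{remark}

\begin{remark}[External randomization is not needed]
In part (2), $\zeta$ may be replaced by the fractional part of $\sum_iX_i$. Given $X_j$, the sum is normal with variance $d-1$. The density of its fractional part differs from $1$ by at most the total variation of that normal density, which is less than $(d-1)^{-1/2}$. Since $\hat M_z$ and $M^\circ$ are separable, the bounds \eqref{mix} change by a factor of at most $1+(d-1)^{-1/2}$. The set $\hat M_z$ has non-coverage probability at most $2\epsilon$. Hence the new set has non-coverage probability at most $\alpha-4\epsilon+(d-1)^{-1/2}$, which is below $\alpha$ for large $d$.
\end{remark}

\section{Adaptive Sparse Confidence Sets}\label{sec:adapt}

Fix integers $s_0=s_0(d)\le d$ that tend to infinity, arbitrarily slowly. Put $\epsilon=1/t_{s_0}$ and
$$
\cI=\{(k,b):\ s_0\le k\le d,\ b\ge t_k+z_\delta\}.
$$
Throughout this section we assume $(s,a)\in\cI$ and write $c=a-t_d$. Define the counts
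$$
N_1=\#\{j:t_d\le X_j\le t_d+1\},\qquad N_2=\#\{j:X_j\ge t_d\}.
$$

Suppose first that $a$ is known. Let $\check M$ be the set \eqref{Mhat} with $z=z_\delta$ and with $s$ replaced by
$$
\hat s=\min\Big\{d,\ \max\Big(s_0,\ \frac{N_2+1}{\epsilon\,\Phi(a-t_d)}\Big)\Big\}.
$$

\begin{theorem}[Unknown sparsity]\label{thm:knowna}
For large $d$, the set $\check M^{[\epsilon]}$ is valid on $\Theta^+(k,a)$ for every $k$ with $(k,a)\in\cI$. Moreover, $R(\check M^{[\epsilon]},\Theta^+(s,a))\sim(1-\alpha)\psi$.
\end{theorem}

Now let $s$ and $a$ both be unknown. Call a set \emph{honest} if it is valid on $\Theta^+(k,b)$ for every $(k,b)\in\cI$. Put $\ell_i=\log\{3(N_i+1)/\epsilon^2\}$ for $i=1,2$, and $G_j=X_j-t_d$. Define $\bar M$ by $S=\{j:X_j\ge z_\delta\}$ and $L_j=(X_j-\hat u_j)\one\{G_j>0\}$, where
\begin{equation}\label{uhat}
\hat u_j=\min\Big\{t_d,\ \max\Big(\sqrt{2\ell_2},\ \Big[\frac{\ell_1}{G_j}+\frac{G_j}2\Big]\one\{G_j^2<2\ell_1\}\Big)\Big\}.
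\end{equation}
The term $\sqrt{2\ell_2}$ corrects for the number of large signals. The term in square brackets guards against a weaker signal that crossed $t_d$ by chance. Set $M^{ad}=\bar M^{[\epsilon]}$.

\begin{theorem}[Adaptive upper bound]\label{thm:adup}
The set $M^{ad}$ is honest for large $d$, and its risk on $\Theta^+(s,a)$ is at most $(1-\alpha+o(1))t_d$. If $c\to\infty$, then
$$
R(M^{ad},\Theta^+(s,a))\le(1-\alpha+o(1))\Big[\max\Big\{t_s,\frac{\log s}{c}\Big\}+3t_d\Phi(-c)\Big].
$$
\end{theorem}

\begin{theorem}[Adaptive lower bound]\label{thm:adlow}
If $c\to\infty$, then every honest one-sided set $M$ satisfies
$$
R(M,\Theta^+(s,a))\ge(1-\alpha-o(1))\,\frac12\Big(\frac{c}{\log s}+\frac1{t_d}\Big)^{-1}.
$$
\end{theorem}

Let $R^*_{ad}$ be the infimum of $R(M,\Theta^+(s,a))$ over honest one-sided sets.

\begin{corollary}\label{cor:ad}
With the convention $\log s/0=\infty$, the following hold.
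\begin{itemize}
\item[(1)] $R^*_{ad}\asymp R(M^{ad},\Theta^+(s,a))\asymp\psi+\min\{t_d,\ \log s/c_+\}$.
\item[(2)] $R(M^{ad},\Theta^+(s,a))\sim R^*_{\all}$ if $c\to-\infty$, or if $c\ge t_s/2$ and $t_d\Phi(-c)=o(t_s)$.
\item[(3)] $R^*_{ad}/R^*_{\all}\to\infty$ if and only if $t_s=o(t_d)$, $c\to\infty$, $c=o(t_s)$ and $c\,t_d\Phi(-c)=o(\log s)$.
\end{itemize}
\end{corollary}

The high-SNR adaptation theorem of \citet{NC} needs $c\ge t_s-o(1)$, and it guarantees coverage only in that regime. Part (2) halves this margin, with coverage on all of $\cI$.

To illustrate part (3), take $\log s\sim\sqrt{\log d}$ and $c=\log\log d$. The minimax risk is then of order $(\log d)^{1/4}$, while the best honest set has risk of order $\sqrt{\log d}/\log\log d$. There is also a cost under polynomial sparsity. Let $s=\lfloor d^\beta\rfloor$ with $\beta<1/4$, and let $c\to\infty$ with $c=o(t_d)$. Then $R^*_{\all}\sim(1-\alpha)\sqrt\beta\,t_d$, but $R^*_{ad}\ge(1-\alpha-o(1))t_d/2$. We have not determined the exact constant in $R^*_{ad}$ in general.

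\section{Extension to Two-sided Sparse Confidence Sets}\label{sec:two}

Let $\Theta(s,a)$ be the set of $\btheta$ with $\|\btheta\|_0\le s$ and $|\theta_j|\ge a$ whenever $\theta_j\neq0$. The risk is now the expected length $\max_j\sup_{\btheta\in\Theta(s,a)}\EE_{\btheta}(U_j-L_j)$. Define $F^{TS}_{\all}$, $R^{TS}_{\all}$ and $R^{TS}_{\sep}$ as before, with this space and this risk. The conditions corresponding to \eqref{Csep} and \eqref{Call} are, respectively,
\begin{equation}\label{CTS}
\liminf\ \PP(|a+Z|\ge z_{(1+\delta)/2})^s>1-\alpha,\qquad
\limsup\ (1-\alpha)\min\{1,2\Phi(t_s-a)\}<1-\delta .
\end{equation}

For $z\ge0$, define $\hat M^{TS}_z$ as follows. Select $j$ if $|X_j|\ge z\vee(a-t_s)$. In that case let $C_j$ be the smallest interval that contains
$$
\{w:\ |w|\ge a,\ |w-X_j|\le t_s\}
$$
and, if $|X_j|<t_d$, also contains $0$.

\begin{theorem}\label{thm:two}
We have $F^{TS}_{\all}=(1-\alpha)\min\{1,2\Phi(t_s-a)\}+o(1)$. Under the respective conditions in \eqref{CTS}, the following hold.
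\begin{itemize}
\item[(1)] If $s\Phi(t_d-a)\to\infty$ or $t_d\Phi(t_d-a)\le t_s$, then $R^{TS}_{\sep}\sim t_s+\psi$ and $R^{TS}_{\all}\sim(1-\alpha)(t_s+\psi)$.
\item[(2)] If $\limsup s\Phi(t_d-a)<\alpha$, then $R^{TS}_{\sep}\sim2t_s$. If $s\Phi(t_d-a)\to0$, then $R^{TS}_{\all}\sim2(1-\alpha)t_s$.
\end{itemize}
\end{theorem}

For instance, when $a-t_d\to-\infty$ the optimal separable length is $t_d+t_s$. The bounds of \citet{NC} in this case are $t_d/2$ and $2t_d$.

If $\log d=o(s^2\log s)$, the conclusion of part (1) holds for every $a$ satisfying \eqref{CTS}. Indeed, $t_d\Phi(t_d-a)=o(t_s)$ along any subsequence on which $s\Phi(t_d-a)$ is bounded. The theorem leaves one case open, namely $s\sqrt{\log s}=O(\sqrt{\log d})$ together with $s\Phi(t_d-a)\asymp1$.

\section{Proofs}\label{sec:proof}

We use the following standard bounds. For $x,y\ge0$ and $k>1$,
\begin{equation}\label{tail}
\Phi(-x-y)\le\Phi(-x)e^{-xy-y^2/2},\qquad \Phi(-y)\le\tfrac12e^{-y^2/2},\qquad k\Phi(-t_k)\le0.4/t_k .
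\end{equation}
Also, $\phi(x)/\Phi(-x)\le x_++1$ for all real $x$. We pass to subsequences freely. This is legitimate because an asymptotic claim holds whenever every subsequence has a further subsequence along which it holds.

\subsection{An inequality for simultaneous coverage}

Let $W\subset\RR$ be a finite set containing $0$, and let $(n_w)_{w\in W}$ be positive numbers with sum $d$. Let $\PP$ be the joint law of $(\btheta,\bX,\zeta)$ when the $\theta_j$ are independent with $\PP(\theta_j=w)=n_w/d$. For a fixed $v\in\RR$, let $\QQ_j$ be the law obtained when $\theta_j$ is set equal to $v$ instead. For an integer $k\ge3$, let $E_j$ be the event that at most $k-1$ of the $\theta_i$, $i\neq j$, are nonzero.

\begin{lemma}\label{lem:key}
Assume that $d-n_0\le k/2$. Assume also that $M=\prod_jC_j$ covers every $\btheta\in W^d$ having $\|\btheta\|_0\le k$ with probability at least $1-\alpha$. Let $V\subseteq W$ be nonempty, let $K>0$, and let $B$ be a Borel set such that
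\begin{equation}\label{dom}
n_w\,\phi(x-w)\ge K\phi(x-v)\qquad\text{for all }x\in B,\ w\in V.
\end{equation}
Put $p=\PP(v+Z\in B)$ and $q=d^{-1}\sum_j\QQ_j(E_j,\ X_j\in B,\ V\subseteq C_j)$. Then
$$
q\ge(1-\alpha)(1-2/k)\,p-\sqrt{p/K}-1/K .
$$
If $M$ is separable, then also $q\ge(1-2/k)p-\lambda/K$, where $\lambda=-\log\{(1-\alpha)(1-2/k)\}$.
\end{lemma}

\begin{proof}
Define
$$
A=\{\|\btheta\|_0\le k-1,\ \btheta\in M\},\qquad A_j=E_j\cap\{\theta_i\in C_i\text{ for all }i\ne j\}.
$$
Then $A\subseteq A_j$ for every $j$. Chebyshev's inequality gives $\PP(\|\btheta\|_0\ge k)\le2/k$, so $\PP(A)\ge(1-\alpha)(1-2/k)$.

Let $m(x)=\sum_w(n_w/d)\phi(x-w)$ be the density of $X_j$ under $\PP$. If an event $H$ is determined by $\bX$, $\zeta$ and $(\theta_i)_{i\ne j}$, then
\begin{equation}\label{change}
\QQ_j(H)=\EE\Big[\one_H\frac{\phi(X_j-v)}{m(X_j)}\Big],\qquad
\PP(H,\ \theta_j=w)=\EE\Big[\one_H\frac{n_w\phi(X_j-w)}{d\,m(X_j)}\Big].
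\end{equation}

Consider
$$
\Lambda=\sum_j\frac{\one\{X_j\in B\}\,\phi(X_j-v)}{d\,m(X_j)}.
$$
Under $\PP$ its summands are independent, and by \eqref{dom} they lie in $[0,1/K]$. Hence $\EE\Lambda=p$ and $\mathrm{Var}(\Lambda)\le p/K$. By \eqref{change} and $A\subseteq A_j$,
\begin{equation}\label{first}
\frac1d\sum_j\QQ_j(A_j,\ X_j\in B)\ge\EE[\Lambda\one_A]\ge p\,\PP(A)-\sqrt{p/K}.
\end{equation}
Next, a union bound over $w\in V$, followed by \eqref{dom} and \eqref{change}, gives
\begin{equation}\label{second}
\QQ_j(A_j,\ X_j\in B,\ V\not\subseteq C_j)\le\frac dK\sum_{w\in V}\PP(A_j,\ w\notin C_j,\ \theta_j=w)\le\frac dK\,\PP(A_j,\ \theta_j\notin C_j).
\end{equation}
On $A_j\cap\{\theta_j\notin C_j\}$, coordinate $j$ is the only one not covered. These events are therefore disjoint, and the average of \eqref{second} over $j$ is at most $1/K$. Subtracting this average from \eqref{first} proves the first claim.

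Now let $M$ be separable, and put $\mu_j=\PP(\theta_j\notin C_j)$. Then $\prod_j(1-\mu_j)=\PP(\btheta\in M)\ge e^{-\lambda}$, so $\sum_j\mu_j\le\lambda$. The argument for \eqref{second}, without $A_j$, gives $\QQ_j(X_j\in B,\ V\not\subseteq C_j)\le d\mu_j/K$. Finally, $\QQ_j(E_j,\ X_j\in B)=p\,\PP(E_j)\ge(1-2/k)p$. The second claim follows.
\end{proof}

Put $\gamma=1$ for separable sets and $\gamma=1-\alpha$ for arbitrary sets. The lemma shows that
\begin{equation}\label{use}
q\ge(\gamma-o(1))\,p\qquad\text{whenever }k\to\infty\text{ and }Kp\to\infty .
\end{equation}
This is unchanged if $\alpha$ is replaced by $\alpha+o(1)$.

Except in Section \ref{sec:pfadlow}, we take $k=s$, and every nonzero element of $W\cup\{v\}$ is an allowed value of a nonzero coordinate. Then, under $\QQ_j$, the vector $\btheta$ lies in the parameter space on the event $E_j$. So the worst-case risk is at least the average over $j$ of the $\QQ_j$-expected loss on $E_j$. The weight $n_0$ is always $d$ minus the other weights.

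To verify \eqref{dom} we use the following fact. If $h\ge0$ and $n_w\ge Ke^{h^2/2}$, then
\begin{equation}\label{reach}
n_w\phi(x-w)\ge K\phi(x-v)\quad\text{if }\ w\ge v,\ x\ge w-h,\quad\text{or if }\ w\le v,\ x\le w+h .
\end{equation}
Indeed, the ratio $\phi(x-w)/\phi(x-v)$ is monotone in $x$, and it is at least $e^{-h^2/2}$ at $x=w\pm h$. We write
$$
h_s=\sqrt{2\log\{s/(4t_s)\}}=t_s-o(1),
$$
so that \eqref{reach} applies with $n_w=s/4$, $K=t_s$ and $h=h_s$.

\subsection{Proof of Theorem \ref{thm:exist}}

Given $S$, let $C_j=\RR$ for $j\in S$ and $C_j=\{0\}$ otherwise. This set covers $\btheta$ exactly when $\supp(\btheta)\subseteq S$. Apply Lemma \ref{lem:key} with
$$
W=\{0,a\},\quad n_a=s/4,\quad v=0,\quad V=\{a\},\quad K=t_s,\quad B=[a-h_s,\infty).
$$
Since $a\in C_j$ means $j\in S$, we obtain
$$
\FPR(S)\ge(1-\alpha)(1-2/s)\Phi(h_s-a)-t_s^{-1/2}-t_s^{-1}=(1-\alpha)\Phi(t_s-a)-o(1).
$$

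Conversely, the set $\{j:X_j\ge a-t_s\}$ fails to contain the support with probability at most $s\Phi(-t_s)\le1/t_s$. Replace it by $\emptyset$ with probability $\alpha-1/t_s$. The resulting set fails with probability at most $\alpha$, and its false positive rate is $(1-\alpha+1/t_s)\Phi(t_s-a)$.

Finally, let $S$ be separable with $\FPR(S)=f$. By the Neyman--Pearson lemma, a coordinate with mean $a$ is selected with probability at most $\Phi(a+\Phi^{-1}(f))$. By independence we need $\Phi(a+\Phi^{-1}(f))^s\ge1-\alpha$. Thresholding at $-\Phi^{-1}(f)$ shows that this condition is also sufficient. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

The false positive rate is immediate. A zero coordinate is covered if $Z_j<t_d$. A nonzero coordinate is covered if $X_j\ge z$ and $Z_j\le t_s$, because then $L_j\le\max(a,X_j-t_s)\le\theta_j$. So the non-coverage probability is at most
$$
1-\Phi(a-z)^s+d\Phi(-t_d)+s\Phi(-t_s),
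$$
and \eqref{tail} gives the stated bound.

Zero coordinates have zero loss, so let $\theta_j=a+y$ with $y\ge0$. Define
$$
D(x)=t_d\ \text{ for }x<t_d,\qquad D(x)=\min\{t_s,(x-a)_+\}\ \text{ for }x\ge t_d .
$$
Then $X_j-L_j\le D(X_j)$, so $(\theta_j-L_j)_+\le D(X_j)+(-Z_j)_+$. Put $c=a-t_d$ and $P=\Phi(-c-y)$. Since $(X_j-a)_+\le y+(Z_j)_+$, we have
$$
\EE D(X_j)\le g+\EE(Z_j)_+,\qquad\text{where }g=t_dP+(1-P)\min(t_s,y).
$$
Let $\rho=\sqrt{2\log(2\psi)}$. We claim that $g\le\psi+2\rho+1/2$. There are three cases.
\begin{itemize}
\item If $y\le2\rho$, then $g\le t_d\Phi(-c)+2\rho\le\psi+2\rho$.
\item If $y>2\rho$ and $c\ge0$, then \eqref{tail} gives $t_dP\le\psi e^{-y^2/2}\le1/2$. Hence $g\le t_s+1/2$.
\item If $y>2\rho$ and $c<0$, then $t_d\le2\psi$, so $t_d\Phi(-\rho)\le1/2$. When $c+y\ge\rho$, this gives $g\le t_s+1/2$. Otherwise $c<-\rho$, and $g\le t_d\le t_d\Phi(-c)+t_d\Phi(-\rho)\le\psi+1/2$.
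\end{itemize}
This proves the claim. As $\EE|Z_j|<1$, we conclude that
\begin{equation}\label{ED}
\EE D(X_j)+\EE(-Z_j)_+\le\psi+2\rho+2\qquad\text{whenever }\theta_j\ge a .
\end{equation}
The proof of \eqref{ED} is valid for every real $s\in[2,d]$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

\textbf{Upper bounds.} Under \eqref{Csep}, Theorem \ref{thm:upper} shows that $\hat M_{z_\delta}$ is eventually valid and has risk at most $(1+o(1))\psi$.

For $z=(a-t_s)\wedge t_d$, the non-coverage probability of $\hat M_z$ is at most $s\Phi(-t_s)+1/t_s\le2\epsilon$. Its false positive rate is at most $\Phi(t_s-a)+\Phi(-t_d)$. By \eqref{mix} and \eqref{Call}, $\hat M_z^{[\epsilon]}$ is eventually valid and has risk at most $(1-\alpha+o(1))\psi$.

\medskip\noindent
\textbf{Lower bound, first term.} Put $r=\sqrt{t_s}$ and $h=h_s-r$, so that $h\sim t_s$. Take
\begin{equation}\label{prior1}
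W=\{0,a,a+2h\},\qquad n_a=n_{a+2h}=s/4,\qquad v=a+h .
\end{equation}
Let $V=\{a,a+2h\}$, $K=t_s$ and $B=[v-r,v+r]$. Condition \eqref{dom} follows from \eqref{reach}, and $p\to1$. If $V\subseteq C_j$, then $L_j\le a$, so the loss at $\theta_j=v$ is at least $h$. By \eqref{use}, the risk is at least $(\gamma-o(1))t_s$.

\medskip\noindent
\textbf{Lower bound, second term.} Put $p_0=\Phi(t_d-a)$. We may assume that $t_dp_0\ge t_s$, since otherwise $\psi=t_s$. With $h$ as above, take
\begin{equation}\label{prior2}
v=\max\{a,\ t_d-\sqrt{t_d}\},\qquad W=\{0,v,v+h\},\qquad n_v=n_{v+h}=s/4 .
\end{equation}
The nonzero atoms will be needed only for Theorem \ref{thm:two}. Let $h_d=\sqrt{2\log\{d/(2t_d)\}}$, and note that $0\le t_d-h_d\le2\log(2t_d)/t_d$. Since $n_0\ge d/2$, \eqref{reach} gives \eqref{dom} for $V=\{0\}$, $K=t_d$ and $B=(-\infty,h_d]$.

We claim that $p=\Phi(h_d-v)\sim p_0$. If $v>a$, both quantities tend to $1$. If $v=a$, then $p_0\ge1/t_d$ and \eqref{tail} give $a-t_d\le\sqrt{2\log t_d}$. The bound on $\phi(x)/\Phi(-x)$ then yields, for large $d$,
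$$
0\le\log(p_0/p)\le(t_d-h_d)\big(\sqrt{2\log t_d}+2\big)\to0 .
$$
This proves the claim. In particular, $Kp\ge(1-o(1))t_s\to\infty$.

If $0\in C_j$, the loss at $\theta_j=v$ equals $v$, and $v\ge(1-o(1))t_d$. By \eqref{use}, the risk is at least $(\gamma-o(1))t_dp_0$. Together the two lower bounds give $(\gamma-o(1))\psi$. \qed

\subsection{Proof of Theorem \ref{thm:knowna}}

We first record three facts, which are also used in the next proof.

First, on $\Theta^+(k,b)$ with $(k,b)\in\cI$, the set $\{j:X_j\ge z_\delta\}$ fails to contain the support with probability at most $k\Phi(-t_k)\le\epsilon$.

Second, let $N$ be a sum of independent Bernoulli variables, with $\EE N=\mu>0$. Then
$$
\EE\frac1{N+1}=\int_0^1\EE x^N\,dx\le\int_0^1e^{-\mu(1-x)}\,dx\le\frac1\mu ,
$$
so Markov's inequality gives
\begin{equation}\label{count}
\PP(N+1\le\epsilon\,\EE N)\le\epsilon .
\end{equation}

Third, on $\Theta^+(s,a)$ the event $N_2>s+1$ requires two zero coordinates to reach $t_d$. Hence
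\begin{equation}\label{N2}
\PP_{\btheta}(N_2>s+1)\le\{d\Phi(-t_d)\}^2\le t_d^{-2}.
\end{equation}

Now let $\btheta\in\Theta^+(k,a)$ with $(k,a)\in\cI$, and put $k_1=\|\btheta\|_0\vee s_0$. We have $\EE N_2\ge\|\btheta\|_0\Phi(a-t_d)$, so by \eqref{count}, $\hat s\ge k_1$ with probability at least $1-\epsilon$. Each of the following events also has probability at least $1-\epsilon$: the support lies in $S$; $Z_j\le t_{k_1}$ for all $j$ in the support; $Z_j<t_d$ for all $j$. On the intersection of these four events, $\btheta\in\check M$. By \eqref{mix}, $\check M^{[\epsilon]}$ is valid for large $d$.

For the risk, let $\btheta\in\Theta^+(s,a)$. On $\{N_2\le s+1\}$ we have
$$
\hat s\le s':=\min\Big\{d,\ \frac{s+2}{\epsilon\Phi(c)}\Big\}.
$$
The bound $L_j$ is nonincreasing in $\hat s$, and $X_j-L_j\le t_d$ always. So \eqref{ED} and \eqref{N2} give $R(\check M,\Theta^+(s,a))\le(1+o(1))\psi(s',a)$.

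If $c$ is bounded below, then $t_{s'}\sim t_s$, because $1/\epsilon\le t_s$. If $c\to-\infty$, then $\psi(s',a)$ and $\psi(s,a)$ are both asymptotic to $t_d$. In either case $\psi(s',a)\sim\psi(s,a)$. The conclusion follows from \eqref{mix} and Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:adup}}

\textbf{Coverage.} Fix $\btheta\in[0,\infty)^d$. Let $J_1=\{j:\theta_j<t_d\}$ and $J_2=[d]\setminus J_1$, and put
$$
\nu_1=\sum_{j\in J_1}\Phi(\theta_j-t_d),\qquad \nu_2=|J_2| .
$$
By \eqref{tail}, $\PP(t_d\le X_j\le t_d+1)\ge(1-e^{-1/2})\Phi(\theta_j-t_d)$ for $j\in J_1$. Hence $\EE N_1\ge\nu_1/3$, and clearly $\EE N_2\ge\nu_2/2$. By \eqref{count}, with probability at least $1-2\epsilon$ we have $\nu_i/\epsilon<e^{\ell_i}$ for $i=1,2$.

Each $\Phi(-Z_j)$ is uniform on $[0,1]$. Three union bounds therefore show that, with probability at least $1-3\epsilon$,
$$
\max_jZ_j\le t_d,\qquad
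\Phi(-Z_j)\ge\frac{\epsilon\,\Phi(\theta_j-t_d)}{\nu_1}\ \ (j\in J_1),\qquad
\Phi(-Z_j)\ge\frac{\epsilon}{\nu_2}\ \ (j\in J_2).
$$
Suppose that all these events occur, and let $G_j>0$. If $j\in J_2$, then $\Phi(-Z_j)>e^{-\ell_2}$, so $Z_j\le\sqrt{2\ell_2}$. If $j\in J_1$, write $Z_j=x+G_j$ with $x=t_d-\theta_j>0$. By \eqref{tail},
$$
e^{-\ell_1}<\frac{\Phi(-x-G_j)}{\Phi(-x)}\le e^{-xG_j-G_j^2/2}.
$$
Hence $G_j^2<2\ell_1$ and $Z_j<\ell_1/G_j+G_j/2$. In both cases $Z_j\le\hat u_j$, that is, $L_j\le\theta_j$.

Adding the selection error, $\bar M$ has non-coverage probability at most $6\epsilon$ on every $\Theta^+(k,b)$ with $(k,b)\in\cI$. By \eqref{mix}, $M^{ad}$ is honest for large $d$.

\medskip\noindent
\textbf{Risk.} Let $\btheta\in\Theta^+(s,a)$ with $\theta_j\ge a$. Put $D_j=\hat u_j$ if $G_j>0$, and $D_j=t_d$ otherwise. The loss of $\bar M$ is at most $D_j+(-Z_j)_+$, and $D_j\le t_d$. With \eqref{mix}, this proves the first risk bound.

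Now let $c\to\infty$, and note that $G_j\ge c+Z_j$. By \eqref{N2}, the event $N_2>s+1$ contributes at most $1/t_d$ to $\EE D_j$. On its complement,
$$
\ell_1\le\ell_2\le\ell:=\log\{3(s+2)/\epsilon^2\},\qquad \ell\sim\log s .
$$
We split this complement into three parts according to $Z_j$.

(i) The part $Z_j\le1/c-c$ contributes at most $t_d\Phi(1/c-c)$. This is eventually at most $3t_d\Phi(-c)$, because $\Phi(1/c-c)/\Phi(-c)\to e$.

(ii) If $1/c-c<Z_j<-\sqrt c$, then $G_j>1/c$. The second entry of the maximum in \eqref{uhat} is at most $2\ell_1/G_j$, so $D_j\le\sqrt{2\ell}+2\ell c$. This part has probability at most $e^{-c/2}$, so it contributes $o(t_s+\log s/c)$.

(iii) If $Z_j\ge-\sqrt c$, then $G_j\ge c':=c-\sqrt c$, and $c'\sim c$. Put
$$
\ell_0=(\log s-c'^2/2)_+,\qquad \Delta=(\ell_1-\ell_0)_+ .
$$
We have $\EE N_1\le d\Phi(-t_d)+s\Phi(1-c)\le1+se^{-c'^2/2}$. Hence $\EE e^{\ell_1}\le9\epsilon^{-2}e^{\ell_0}$. By Jensen's inequality,
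$$
\EE\Delta\le\log(1+9\epsilon^{-2})=o(\log s).
$$
The function $G\mapsto\ell_1/G+G/2$ decreases on $(0,\sqrt{2\ell_1}]$. So the second entry of the maximum in \eqref{uhat} is at most
$$
(\ell_1/c'+c'/2)\,\one\{c'^2<2\ell_1\}.
$$
If $c'^2\le2\log s$, this is at most $(\log s+\Delta)/c'$. Otherwise $\ell_0=0$, and it is at most $2\ell_1/c'=2\Delta/c'$. Thus
$$
D_j\le\max\{\sqrt{2\ell},\ \log s/c'\}+2\Delta/c' ,
$$
and this part contributes at most $(1+o(1))\max\{t_s,\log s/c\}$.

Adding the three parts and applying \eqref{mix} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:adlow}}\label{sec:pfadlow}

The idea is to add a group of weaker signals that cannot be detected, but some of whose observations reach the level $a$. An honest set must allow for this group even when it is absent.

Put
$$
y=\frac{\log s}{t_d},\qquad g=c+y,\qquad u_*=\frac{\log s}{2g}.
$$
Then $u_*\le t_d/2$, and the claim is that the risk is at least $(1-\alpha-o(1))u_*$. If $u_*\le t_s$, this follows from Theorem \ref{thm:main}. So assume $u_*>t_s$, which means $g<t_s/4$. Fix $\eta\in(0,1/2)$ and set
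$$
u=(1-\eta)u_*,\quad w=a-u,\quad r=\sqrt g,\quad n=e^{u^2/2+2ur},\quad k=\lceil4\max(n,s)\rceil .
$$
Since $g\to\infty$ and $g<t_s/4$, we have $ur=o(\log s)$ and $r=o(u_*)$. Consequently $t_k\le(1+o(1))u_*$, and so $k\le d^{1/4+o(1)}$. Also $w\ge t_d-u\ge(1+\eta)u_*$. Therefore $(k,w)\in\cI$ for large $d$, and $M$ is valid on $\Theta^+(k,w)$.

\medskip\noindent
\textbf{Step 1: the set must contain $w$.} Apply Lemma \ref{lem:key} with this $k$ and with
$$
W=\{0,w,a\},\quad n_w=n,\quad n_a=s/4,\quad v=a,\quad V=\{w\},\quad K=e^{ur},\quad B=(-\infty,a+r].
$$
Condition \eqref{dom} holds because $\phi(x-w)/\phi(x-a)=e^{-u(x-a)-u^2/2}$. Also $p=\Phi(r)\to1$. Denote the resulting laws by $\QQ_j'$. By \eqref{use},
\begin{equation}\label{step1}
\frac1d\sum_j\QQ'_j(w\in C_j)\ge1-\alpha-o(1).
\end{equation}

\medskip\noindent
\textbf{Step 2: the group at $w$ is undetectable.} Define $\QQ_j$ in the same way, but with the weight $n$ moved from $w$ to $0$. Let $m$ and $m'$ be the densities of $X_i$, $i\ne j$, under $\QQ_j$ and $\QQ_j'$. Then
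$$
m'(x)-m(x)=\frac nd\{\phi(x-w)-\phi(x)\},\qquad d\,m(x)\ge\frac d2\phi(x)+\frac s4\phi(x-a).
$$
Splitting the line at $x_0=a-g=t_d-y$ gives
$$
d\int\frac{(m'-m)^2}{m}\le\frac{2n^2}{d}+I_1+I_2,
$$
where
\begin{align*}
I_1&=\frac{2n^2}{d}\int_{-\infty}^{x_0}\frac{\phi(x-w)^2}{\phi(x)}\,dx=\frac{2n^2}{d}\,e^{w^2}\,\Phi(x_0-2w),\\
I_2&=\frac{4n^2}{s}\int_{x_0}^{\infty}\frac{\phi(x-w)^2}{\phi(x-a)}\,dx=\frac{4n^2}{s}\,e^{u^2}\,\Phi(g-2u).
\end{align*}
Both arguments of $\Phi$ are negative: $x_0-2w=2u-a-g<0$, and $2u>t_s>g$. We also have
$$
w^2-\frac{(x_0-2w)^2}2=\frac{x_0^2}2-(u-g)^2,\qquad \frac{x_0^2}2=\log d-\log s+\frac{y^2}2 .
$$
Using \eqref{tail} and $n^2=e^{u^2+4ur}$, we get
\begin{align*}
I_1&\le\exp\{2ug+4ur-\log s+y^2/2-g^2\},\\
I_2&\le2\exp\{2ug+4ur-\log s-g^2/2\}.
\end{align*}
Now $y\le g$, $2ug=(1-\eta)\log s$ and $ur=o(\log s)$. Hence $I_1+I_2\le3s^{-\eta+o(1)}$. Since also $n^2/d\to0$, we obtain $d\,\chi^2(m',m)\to0$.

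The $\chi^2$ divergence between the laws of $(\bX,\zeta)$ under $\QQ_j'$ and $\QQ_j$ equals $(1+\chi^2(m',m))^{d-1}-1$, which tends to $0$. So their total variation distance tends to $0$, and \eqref{step1} also holds with $\QQ_j$ in place of $\QQ'_j$.

\medskip\noindent
\textbf{Step 3: conclusion.} Under $\QQ_j$ we have $\theta_j=a$, and $\btheta\in\Theta^+(s,a)$ with probability at least $1-2/s$. If $w\in C_j$, the loss is at least $a-w=u$. Thus
$$
R(M,\Theta^+(s,a))\ge(1-\alpha-o(1))(1-\eta)u_* .
$$
Since $\eta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:ad}}

Since $(s,a)\in\cI$, Theorem \ref{thm:main} gives $R^*_{ad}\ge R^*_{\all}\sim(1-\alpha)\psi$.

For (1), we may assume that either $c$ is bounded above or $c\to\infty$. In the first case $\psi\asymp t_d$, and the first bound of Theorem \ref{thm:adup} suffices. In the second case, combine both bounds of Theorem \ref{thm:adup} with Theorem \ref{thm:adlow}, noting that $u_*\ge\frac14\min\{t_d,\log s/c\}$.

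For (2), $c\to-\infty$ implies $\psi\sim t_d$, while $c\ge t_s/2$ implies $\log s/c\le t_s$. Now apply Theorem \ref{thm:adup}.

For (3), part (1) shows that the ratio diverges exactly when each of $t_d$ and $\log s/c_+$ is of larger order than each of $t_s$ and $t_d\Phi(-c)$. These are the four stated conditions. \qed

\subsection{Proof of Theorem \ref{thm:two}}

\textbf{Upper bounds.} Consider $\hat M_z^{TS}$. A zero coordinate is covered if $|Z_j|<t_d$. A nonzero coordinate is covered if $|Z_j|\le t_s$ and $|X_j|\ge z$. So the non-coverage probability is at most
$$
1-\PP(|a+Z|\ge z)^s+2/t_s .
$$
The false positive rate is $2\Phi(-[z\vee(a-t_s)])$.

Next we bound the length of $C_j$. If $|X_j|<t_d$, the length is at most $t_s+\max(t_s,|X_j|)\le t_s+t_d$. If $X_j\ge t_d$ and $j\in S$, then $C_j=[\max(a,X_j-t_s),\,X_j+t_s]$, and the case $X_j\le-t_d$ is symmetric. With $D$ as in the proof of Theorem \ref{thm:upper}, the length is therefore at most
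$$
t_s+D(|X_j|)\le t_s+D(X_j).
$$
By \eqref{ED} and symmetry, the expected length is at most $t_s+(1+o(1))\psi$ when $|\theta_j|\ge a$. When $\theta_j=0$, the length is at most $2t_s+|Z_j|$, which gives the same bound.

For separable sets take $z=z_{(1+\delta)/2}$. For arbitrary sets take $z=0$, and replace $S$ by $\emptyset$ with probability $\alpha-2/t_s$. Under \eqref{CTS} these sets are eventually valid, and they give the upper bounds in (1). The second construction also gives the upper bound for $F_{\all}^{TS}$.

For (2), take $S=\{j:|X_j|\ge t_d\}$ and $C_j=[X_j-t_s,X_j+t_s]$ for $j\in S$. The false positive rate tends to $0$, and the non-coverage probability is at most $s\Phi(t_d-a)+2/t_s$. For arbitrary sets, replace $S$ by $\emptyset$ with probability $\alpha-s\Phi(t_d-a)-2/t_s$.

\medskip\noindent
\textbf{Lower bounds.} For $F_{\all}^{TS}$, repeat the proof of Theorem \ref{thm:exist} with $W=\{0,a,-a\}$ and $n_a=n_{-a}=s/4$. Apply Lemma \ref{lem:key} once with $V=\{a\}$ and $B=((a-h_s)_+,\infty)$, and once with their mirror images. The two events are disjoint, and each implies $j\in S$. In both applications $p=\min\{1/2,\Phi(h_s-a)\}$. Adding the two bounds gives the claim.

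For the length, first use the prior \eqref{prior1} with the same $V$, $K$ and $B$ as there. If $V\subseteq C_j$, then $U_j-L_j\ge2h$. So the risk is always at least $(\gamma-o(1))\,2t_s$. This proves the lower bounds in (2), and those in (1) when $t_dp_0\le t_s$, where $p_0=\Phi(t_d-a)$.

It remains to treat the case $t_dp_0>t_s$ and $sp_0\to\infty$. Use the prior \eqref{prior2}. Since $C_j$ is an interval,
$$
U_j-L_j\ge v\,\one\{0,v\in C_j\}+h\,\one\{v,v+h\in C_j\}.
$$
For the first term, apply Lemma \ref{lem:key} with $V=\{0,v\}$, $K=\min(t_d,s/4)$ and $B=(-\infty,h_d]$. Condition \eqref{dom} holds at $w=0$ as in Section \ref{sec:pfmain}, and at $w=v$ because $n_v\ge K$. Here $p\sim p_0$ and $Kp\to\infty$. For the second term, apply the lemma with $V=\{v,v+h\}$, $K=t_s$ and $B=[v-\sqrt{t_s},\infty)$. Condition \eqref{dom} follows from \eqref{reach}, and $p\to1$.

Both applications involve the same laws $\QQ_j$, so the two bounds add. By \eqref{use}, the risk is at least
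$$
(\gamma-o(1))(t_dp_0+t_s)=(\gamma-o(1))(\psi+t_s).
$$
This completes the proof. \qed

\end{document}
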